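\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,url}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\st}{\ : \ }

\title[Loops with a nilpotent multiplication group]{Every loop with a nilpotent multiplication group is supernilpotent and finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wright from 1969, a finite loop has a nilpotent multiplication group iff it is a direct product of nilpotent loops of prime power order, i.e., iff it is supernilpotent. Infinite loops have no such decomposition, and it was open whether the equivalence with supernilpotence holds for them. We prove that it does: if the multiplication group has class $c$, then the loop is $2^{c-1}$-supernilpotent, and this bound is sharp. We also show that a Mal'cev algebra of finite type and any cardinality is supernilpotent iff its twin monoid is a nilpotent group. As an application we obtain a finite basis theorem that covers all supernilpotent loops and contains both Lyndon's theorem on nilpotent groups and the theorem of Vaughan-Lee, Freese and McKenzie on finite supernilpotent algebras.
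\end{abstract}

\maketitle

\section{Background and results}

We first fix our terminology; notions not explained here can be found in~\cite{FM}. A \emph{polynomial} of an algebra $\A$ is an operation obtained from a term by substituting elements of $A$ for some of its variables. A \emph{Mal'cev algebra} has a term $m$ with $m(x,y,y)=x=m(y,y,x)$. An algebra has \emph{finite type} if it has finitely many basic operations. It is \emph{finitely based} if all its identities follow from finitely many of them.

In a \emph{loop} $\A=(A,\cdot,\backslash,/,1)$ the element $1$ is an identity, and the translations $L_a\colon x\mapsto ax$ and $R_a\colon x\mapsto xa$ are bijections with inverses $x\mapsto a\backslash x$ and $x\mapsto x/a$. The group generated by all translations is the \emph{multiplication group} $\Mlt(\A)$. Loops are Mal'cev algebras by way of $(x/y)z$.

Commutator theory offers two generalizations of nilpotent groups. An algebra $\A$ is \emph{$k$-nilpotent} if it has congruences $1_A=\alpha_0\geq\dots\geq\alpha_k=0_A$ with $[\alpha_i,1_A]\leq\alpha_{i+1}$ for $i<k$. The second notion comes from the higher commutators of Bulatov~\cite{Bu} and of Aichinger and Mudrinski~\cite{AM}. Write $[n]:=\{1,\dots,n\}$. Let $\alpha$ be a congruence of $\A$, let $p(\bar x_1,\dots,\bar x_n)$ be a polynomial, and let $\bar a_i,\bar b_i$ be tuples that are congruent modulo $\alpha$. For $S\subseteq[n]$ let $u_S$ be the value of $p$ at $\bar x_i=\bar b_i$ for $i\in S$ and $\bar x_i=\bar a_i$ for $i\notin S$. We call the family $u$ an \emph{$\alpha$-cube} of dimension $n$. Then $\alpha$ is \emph{$k$-supernilpotent} if all $\alpha$-cubes of dimension $k+1$ satisfy
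\begin{equation}\label{eq:tc}
 \bigl(u_S=u_{S\cup\{k+1\}} \text{ for all } S\subsetneq[k]\bigr)\ \Longrightarrow\ u_{[k]}=u_{[k+1]}.
\end{equation}
In particular, an $\alpha$-cube of dimension greater than $k$ that is constant outside one vertex is then constant. We call $\A$ \emph{$k$-supernilpotent} if $1_A$ is, and \emph{supernilpotent} if this holds for some $k\geq1$.

An operation on a loop is \emph{absorbing} if it takes the value $1$ whenever one of its arguments is $1$. It \emph{vanishes} if it takes no other value. We use the following facts from~\cite{AM} (see also~\cite[Sections 2, 3]{SS}).
\begin{enumerate}
\item[(S1)] Every $k$-supernilpotent Mal'cev algebra is $k$-nilpotent.
\item[(S2)] A loop, possibly with additional operations, is $k$-supernilpotent iff all its absorbing polynomials of arity greater than $k$ vanish.
\item[(S3)] A finite Mal'cev algebra of finite type is supernilpotent iff it is a direct product of nilpotent algebras of prime power order.
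\end{enumerate}

Bruck~\cite{Br} showed that a loop with a nilpotent multiplication group is nilpotent, and that the converse fails. By (S3) and a theorem of Wright~\cite{Wr}, a \emph{finite} loop has a nilpotent multiplication group iff it is supernilpotent. Semani\v sinov\'a and Stanovsk\'y~\cite{SS} proved that $\Mlt(\A)$ is $k$-nilpotent for every $k$-supernilpotent loop $\A$. They asked whether nilpotence of $\Mlt(\A)$ implies supernilpotence for infinite loops as well, and whether the class of supernilpotence is bounded in terms of the class of $\Mlt(\A)$ \cite[Problems 1, 2(2)]{SS}. The first problem is also recorded by Kompatscher and Mayr~\cite{KM}. The second was open even for finite loops, since Wright's argument rests on Sylow subgroups and gives no such bound. Our main result settles both.

\begin{thm}\label{thm:loop}
A loop $\A$ is supernilpotent iff $\Mlt(\A)$ is nilpotent. More precisely, if $\Mlt(\A)$ is $c$-nilpotent, then $\A$ is $2^{c-1}$-supernilpotent.
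\end{thm}

The bound is attained by finite loops for every $c\geq1$ (Example~\ref{exa:sharp}). We prove Theorem~\ref{thm:loop} in Section~\ref{sec:proofs}, together with a version for arbitrary congruences (Theorem~\ref{thm:relative}).

For general algebras the multiplication group is replaced by the following. For a congruence $\alpha$ of $\A$, let $\Tw(\alpha)$ be the set of all maps $x\mapsto p(x,\bar b)$, where $p$ is a polynomial and $x\mapsto p(x,\bar a)$ is the identity map for some $\bar a$ congruent to $\bar b$ modulo $\alpha$. This set is closed under composition, and $\Tw(\A):=\Tw(1_A)$ is the \emph{twin monoid} of $\A$.

\begin{thm}\label{thm:twin}
Let $r\geq3$, and let $\A$ be a Mal'cev algebra whose basic operations have arity at most $r$.
\begin{enumerate}
\item If $\A$ is $k$-supernilpotent, then $\Tw(\A)$ is a $k$-nilpotent group.
\item If $\Tw(\A)$ is a $c$-nilpotent group, then $\A$ is $(2^{c-1}r)^{c-1}$-supernilpotent.
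\end{enumerate}
\end{thm}

For finite algebras, and without the bound in (2), this connection goes back to Kearnes~\cite{Ke} (see also~\cite{KS}).

To pass from Theorem~\ref{thm:loop} to Theorem~\ref{thm:twin} we describe supernilpotence by explicit identities. An \emph{expanded loop} is a loop with a set $F$ of additional absorbing operations of positive arity; loops are the case $F=\emptyset$. The $i$-th \emph{deviation} of an absorbing operation $f$ is defined by
\begin{equation}\label{eq:dev}
 f(\dots,yz,\dots)=\bigl(f(\dots,y,\dots)\,f(\dots,z,\dots)\bigr)\cdot\partial_if(\dots,y,z,\dots),
\end{equation}
where the $i$-th argument of $f$ is displayed. It has one more argument than $f$ and is again absorbing. Let $F^*$ consist of the commutator $[x,y]:=(yx)\backslash(xy)$, the associator $(x(yz))\backslash((xy)z)$, the members of $F$, and all iterated deviations of the associator and of the members of $F$. A \emph{bracket} is a term built from members of $F^*$ in which no variable is repeated. Its \emph{weight} is the number of its variables. In particular a variable is a bracket of weight $1$. For loops, deviations and brackets were introduced by Mostovoy~\cite{Mo}.

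\begin{thm}\label{thm:brackets}
An expanded loop is $k$-supernilpotent iff all brackets of weight greater than $k$ vanish on it. For $k\geq2$, a loop is $k$-supernilpotent iff it satisfies the finitely many identities $t=1$ for the brackets $t$ of weight $k+1,\dots,2k-1$.
\end{thm}

Theorems~\ref{thm:twin} and~\ref{thm:brackets} are also proved in Section~\ref{sec:proofs}. An infinite basis for $k$-supernilpotence was known from~\cite{AMO}. Stanovsk\'y and Vojt\v echovsk\'y~\cite{SV} raised the problem of finding a finite one for loops and solved it for $k\leq3$. Our proof also shows that $k$-supernilpotence of loops is the same as nilpotence of class at most $k$ in Mostovoy's sense.

Next we turn to the identities of individual algebras. Lyndon~\cite{Ly} proved that every nilpotent group is finitely based. Vaughan-Lee~\cite{Va} proved the same for finite supernilpotent loops, and Freese and McKenzie~\cite[Theorem 14.16]{FM} for finite supernilpotent Mal'cev algebras of finite type. We obtain a common generalization.

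For a Mal'cev algebra $\A$, consider the abelian algebras in the variety generated by $\A$. Modulo their identities, the terms $u(x,z)$ with $u(z,z)=z$ form a ring $R(\A)$ with sum $m(u,z,v)$ and product $u(v(x,z),z)$; see~\cite[Chapter 9]{FM}. This ring is finite if $\A$ is finite, and it is a quotient of $\Z$ if $\A$ is a loop.

\begin{thm}\label{thm:basis}
Let $\A$ be a supernilpotent Mal'cev algebra of finite type. If the additive group of $R(\A)$ is finitely generated, then $\A$ is finitely based.
\end{thm}

\begin{cor}\label{cor:basis}
Every loop with a nilpotent multiplication group is finitely based. Its variety is generated by finite loops of prime power order, and its equational theory is decidable.
\end{cor}

These two results are proved in Section~\ref{sec:applications}. They make no claim about nilpotent loops that are not supernilpotent.

In Section~\ref{sec:examples} we show that the bound on arities in Theorem~\ref{thm:twin} and the condition on $R(\A)$ in Theorem~\ref{thm:basis} are needed. We also show that, in contrast to Wright's theorem, the theorem of Kompatscher and Mayr~\cite{KM} on supernilpotent reducts of finite nilpotent loops does not extend to infinite loops. This answers the first question in~\cite{KM}.

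We leave two questions open:
\begin{enumerate}
\item What is the best bound in Theorem~\ref{thm:twin}(2)?
\item Do the brackets of weight exactly $k+1$ already define $k$-supernilpotence of loops for all $k\geq2$?
\end{enumerate}

\section{Proofs of the main results}\label{sec:proofs}

Let $I$ be a finite set with power set $\cP(I)$. We write the arguments of functions on $\cP(I)$ as subscripts and identify elements with constant functions. For an element $g$ of a group or a loop and $S\subseteq I$, let $g^{[S]}$ be the function with value $g$ at all $T\supseteq S$ and value $1$ elsewhere. In a group we have
\begin{equation}\label{eq:comm}
 [g^{[S]},h^{[T]}]=[g,h]^{[S\cup T]}.
\end{equation}
If $G$ is a permutation group on $A$, then $G^{\cP(I)}$ acts on $A^{\cP(I)}$ by $\kappa(u)_T:=\kappa_T(u_T)$. For $K\leq G^{\cP(I)}$ put
\[ K(A):=\{\kappa(a)\st \kappa\in K,\ a\in A\}\subseteq A^{\cP(I)}. \]

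The groups in our first lemma are the Host--Kra groups of higher order Fourier analysis, and the lemma is standard there (see~\cite[Appendix E]{GT}).

\begin{lem}\label{lem:HK}
Let $G$ be a permutation group on $A$ with normal subgroups $H_0\geq H_1\geq\cdots$ such that $[H_s,H_t]\leq H_{s+t}$ for all $s,t$. Let
\[ K:=\langle g^{[T]}\st T\subseteq I,\ g\in H_{|T|}\rangle, \]
and let $S\subseteq I$.
\begin{enumerate}
\item If $\kappa\in K$ and $\kappa_T$ fixes $a\in A$ for all $T\subsetneq S$, then $\kappa_S(a)\in H_{|S|}(a)$.
\item If $S\neq\emptyset$ and $u,v\in K(A)$ agree on all $T\subsetneq S$, then $v_S\in H_{|S|}(u_S)$.
\end{enumerate}
\end{lem}

\begin{proof}
List the subsets of $I$ as $S_1,\dots,S_N$ in order of nondecreasing size. By~\eqref{eq:comm}, for each $i$ the generators $g^{[S_j]}$ with $j\geq i$ generate a normal subgroup of $K$. Hence every $\kappa\in K$ has the form $g_1^{[S_1]}\cdots g_N^{[S_N]}$ with $g_i\in H_{|S_i|}$, and $\kappa_T$ is the ordered product of the $g_i$ with $S_i\subseteq T$.

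(1) By induction on $i$, every $g_i$ with $S_i\subsetneq S$ fixes $a$. So $\kappa_S=hg$ with $h(a)=a$ and $g\in H_{|S|}$. Thus $\kappa_S(a)=hgh^{-1}(a)\in H_{|S|}(a)$.

(2) Let $u=\kappa(a)$ and $v=\kappa'(a')$. Since $u_\emptyset=v_\emptyset$, we have $a'\in H_0(a)$. After multiplying $\kappa'$ by a constant we may assume $a'=a$. Now apply (1) to $\kappa^{-1}\kappa'$ and use that $H_{|S|}$ is normal.
\end{proof}

We apply this to a slowed down version of the lower central series $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$. For $s\geq0$ let $\ell(s)$ be the least $i\geq1$ with $s\leq2^{i-1}$, and put
\[ G_s:=\gamma_{\ell(s)}(G),\qquad G_s^+:=\gamma_{\ell(s)+1}(G). \]
From $\ell(s+t)\leq\ell(\max(s,t))+1\leq\ell(s)+\ell(t)$ we get
\begin{equation}\label{eq:filt}
 [G_s,G_t]\leq G_{s+t},\qquad [G_s,G_t^+]\leq G_{s+t}^+,\qquad G^+_{\max(s,t)}\leq G_{s+t}.
\end{equation}
Let $K$ and $K^+$ be the groups that Lemma~\ref{lem:HK} associates with $(G_s)$ and $(G_s^+)$. By~\eqref{eq:comm} and~\eqref{eq:filt}, $K^+$ is normal in $K$. Further, $K$ contains the constant functions $g\in G$, and since $[G_s,G]=G_s^+$,
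\begin{equation}\label{eq:const}
 \text{the constant functions are central in } K/K^+.
\end{equation}

The next lemma is the main step towards Theorem~\ref{thm:loop}. Its hypothesis holds in particular if $G\geq\Mlt(\A)$.

\begin{lem}\label{lem:key}
Let $\A$ be a loop, and let $G$ be a permutation group on $A$ that is normalized by $\Mlt(\A)$ and contains $L_xL_y^{-1}$ and $R_xR_y^{-1}$ whenever $x,y$ lie in the same $G$-orbit. Then $K(A)$ is a subloop of $\A^{\cP(I)}$.
\end{lem}

\begin{proof}
Let $u=\kappa(a)$ and $v=\kappa'(b)$ with $\kappa,\kappa'\in K$ and $a,b\in A$. To show that $uv\in K(A)$, we study the products $u_Sv_T$ for all pairs $S,T\subseteq I$ and set $S=T$ only at the end.

Put $o:=ab$ and
\[ \pi:=R_b\kappa R_b^{-1},\quad \sigma:=L_a\kappa'L_a^{-1},\quad \lambda_S:=L_{u_S}L_a^{-1},\quad \rho_T:=R_{v_T}R_b^{-1}. \]
Translations normalize every $\gamma_i(G)$, so $\pi,\sigma\in K$. By assumption $\lambda_S,\rho_T\in G$. The definitions give
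\begin{gather*}
 \pi_S(o)=u_Sb=\lambda_S(o),\qquad \sigma_T(o)=av_T=\rho_T(o),\\
 u_Sv_T=\rho_T\pi_S(o)=\lambda_S\sigma_T(o).
\end{gather*}
Define $w\colon\cP(I)^2\to A$ by
\[ w_{S,T}:=\sigma_T^{-1}\pi_S^{-1}(u_Sv_T). \]
Since $\rho_T^{-1}\sigma_T$ and $h_S:=\pi_S^{-1}\lambda_S$ both fix $o$, we have
\[ w_{S,T}=\sigma_T^{-1}\bigl(\pi_S^{-1}\rho_T\pi_S\rho_T^{-1}\bigr)\sigma_T(o)
 \quad\text{and}\quad
 w_{S,T}=\bigl(\sigma_T^{-1}h_S\sigma_Th_S^{-1}\bigr)(o). \]
By~\eqref{eq:const} and the first formula, $S\mapsto w_{S,T}$ is in the orbit $K^+(o)$ for each fixed $T$. By the second, $T\mapsto w_{S,T}$ is in $K^+(o)$ for each fixed $S$. So $w$ belongs to the set $W$ of all functions $\cP(I)^2\to A$ whose rows and columns lie in $K^+(o)$.

Let $g^{[S,T]}\colon\cP(I)^2\to G$ have the value $g$ at all $(S',T')$ with $S'\supseteq S$, $T'\supseteq T$ and the value $1$ elsewhere. Put
\[ M:=\langle g^{[S,T]}\st S,T\subseteq I,\ g\in G^+_{\max(|S|,|T|)}\rangle. \]
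The rows and columns of elements of $M$ lie in $K^+$. Hence $M$ acts on $W$. We claim that
\begin{equation}\label{eq:W}
 W=M(o).
\end{equation}
List the pairs $(S,T)$ in order of nondecreasing $|S|+|T|$. Suppose that $w'\in W$ has the value $o$ at all pairs before $(S,T)$. Apply Lemma~\ref{lem:HK}(1) for $K^+$ to the function $S'\mapsto w'_{S',T}$ if $|S|\geq|T|$, and to $T'\mapsto w'_{S,T'}$ otherwise. This gives $g\in G^+_{\max(|S|,|T|)}$ with $w'_{S,T}=g(o)$. Then $(g^{-1})^{[S,T]}(w')\in W$ has the value $o$ at $(S,T)$ and at all earlier pairs. Running through the list proves~\eqref{eq:W}.

So $w=\mu(o)$ for some $\mu\in M$. Restriction to the diagonal maps the generator $g^{[S,T]}$ of $M$ to $g^{[S\cup T]}$, which is in $K$ by the last inclusion in~\eqref{eq:filt}. Hence $\delta\colon S\mapsto\mu_{S,S}$ is in $K$, and
\[ uv=\pi\sigma\delta(o)\in K(A). \]

For the left division, let $u,z\in K(A)$. We construct $v\in K(A)$ with $uv=z$, going through the subsets of $I$ in order of nondecreasing size. Start with the constant $v:=u_\emptyset\backslash z_\emptyset$. Suppose that $uv$ and $z$ agree on all sets before $S\neq\emptyset$. Since $uv\in K(A)$, Lemma~\ref{lem:HK}(2) gives $g\in G_{|S|}$ with $z_S=g(u_Sv_S)$. Then $h:=L_{u_S}^{-1}gL_{u_S}$ is in $G_{|S|}$. Replacing $v$ by $h^{[S]}(v)$ yields agreement at $S$ and changes nothing before $S$. Thus $u\backslash z\in K(A)$. The right division is symmetric.
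\end{proof}

We now use $K(A)$ to bound higher commutators, in the spirit of Opr\v sal's relational description~\cite{Op}. Let $\A_G$ be the loop $\A$ expanded by all elements of $G$ as unary operations.

\begin{lem}\label{lem:upper}
Let $\A$ and $G$ be as in Lemma~\ref{lem:key}, and let $G$ be $c$-nilpotent. Then the orbit relation $\alpha$ of $G$ is a $2^{c-1}$-supernilpotent congruence of $\A_G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key}, $K(A)$ is a subalgebra of $\A_G^{\cP(I)}$. It contains the constants and so is closed under polynomials. For $|I|=1$ we have $K(A)=\alpha$. Thus $\alpha$ is a congruence.

Let $k:=2^{c-1}$ and $I:=[k+1]$. For $g\in G$, the function $g^{[\{i\}]}(a)\in K(A)$ has the value $g(a)$ on the sets containing $i$ and the value $a$ elsewhere. Hence $K(A)$ contains all $\alpha$-cubes of dimension $k+1$. Let $u$ be such a cube that satisfies the premise of~\eqref{eq:tc}. Then $v_S:=u_{S\cap[k]}$ defines an $\alpha$-cube that agrees with $u$ on all $S\subsetneq I$. Since $G_{k+1}=\gamma_{c+1}(G)=1$, Lemma~\ref{lem:HK}(2) yields $u_I=v_I=u_{[k]}$.
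\end{proof}

The opposite direction uses the argument from~\cite{KS,SS}.

\begin{lem}\label{lem:lower}
If $\alpha$ is a $k$-supernilpotent congruence of an algebra $\A$, then every permutation group $G\subseteq\Tw(\alpha)$ is $k$-nilpotent.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_{k+1}\in G$. By concatenating parameters we find polynomials $p_i(x,\bar y_i)$, $q_i(x,\bar y_i)$ and $\alpha$-related tuples $\bar a_i,\bar b_i$ such that $p_i,q_i$ induce the identity map for $\bar y_i=\bar a_i$ and induce $g_i,g_i^{-1}$ for $\bar y_i=\bar b_i$. Compose these polynomials according to the word $g:=[\dots[g_1,g_2],\dots,g_{k+1}]$, and substitute $e\in A$ for $x$. The resulting $\alpha$-cube has the value $g(e)$ at $[k+1]$ and $e$ elsewhere. So $g(e)=e$.
\end{proof}

\begin{thm}\label{thm:relative}
Let $\alpha$ be a congruence of a loop $\A$, and let $D(\alpha)$ be the normal subgroup of $\Mlt(\A)$ generated by all $L_xL_y^{-1}$, $R_xR_y^{-1}$ with $(x,y)\in\alpha$. If $\alpha$ is $k$-supernilpotent, then $D(\alpha)$ is $k$-nilpotent. If $D(\alpha)$ is $c$-nilpotent, then $\alpha$ is $2^{c-1}$-supernilpotent.
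\end{thm}

\begin{proof}
The conjugates of the given generators and their inverses lie in $\Tw(\alpha)$. So $D(\alpha)\subseteq\Tw(\alpha)$, and the first claim follows from Lemma~\ref{lem:lower}. It also follows that $D(\alpha)$ preserves each $\alpha$-class. Since $L_xL_y^{-1}(y)=x$, its orbits are exactly these classes. Hence Lemma~\ref{lem:upper} applies to $G=D(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Apply Theorem~\ref{thm:relative} to $1_A$, for which $D(1_A)=\Mlt(\A)$.
\end{proof}

We turn to brackets. The next lemma allows us to check inclusions between them on generators. For loops, arguments of this kind appear in~\cite{Mo}.

\begin{lem}\label{lem:gen}
Let $\A$ be an expanded loop with subsets $X_1\supseteq X_2\supseteq\cdots$ such that $X_{k+1}\subseteq\{1\}$. Let $A_j$ be the subloop generated by $X_j$. Assume that
\begin{enumerate}
\item[(a)] all $f\in F^*$ of arity greater than $k$ vanish on $\A$;
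\item[(b)] $f(X_{j_1},\dots,X_{j_n})\subseteq A_{j_1+\dots+j_n}$ for all $f\in F^*$ and $j_1,\dots,j_n\geq1$.
\end{enumerate}
Then
\begin{equation}\label{eq:gen}
 f(A_{j_1},\dots,A_{j_n})\subseteq A_{j_1+\dots+j_n}\quad\text{for all } f\in F^*,\ j_1,\dots,j_n\geq1,
\end{equation}
and $A_1\geq A_2\geq\dots\geq A_{k+1}=1$ is a central series of the loop $A_1$.
\end{lem}

\begin{proof}
First let $f$ be different from the commutator. We use downward induction on its arity $n$; for $n>k$ the claim is (a). Let $j:=j_1+\dots+j_n$. Fix $i$, fix the $l$-th argument of $f$ in $A_{j_l}$ for all $l\neq i$, and call the resulting unary map $\varphi$. By induction $\partial_if(\dots,y,z,\dots)\in A_j$ for all $y,z\in A_{j_i}$. So by~\eqref{eq:dev}, if two of $\varphi(y),\varphi(z),\varphi(yz)$ are in $A_j$, then so is the third. Hence $\{y\in A_{j_i}\st\varphi(y)\in A_j\}$ is a subloop. Starting from (b), we can therefore replace $X_{j_i}$ by $A_{j_i}$ one argument at a time.

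Next we show by downward induction on $j$ that $A_j$ is normal in $A_1$ and that $[x,y]\in A_j$ for all $x\in A_p$, $y\in A_q$ with $p+q\geq j$. This is trivial for $j>2k$. Assume it for $j+1$. Then all commutators and associators of $A_1$ with an argument in $A_j$ lie in $A_{j+1}$. So $A_j/A_{j+1}$ is central in $A_1/A_{j+1}$, and $A_j$ is normal.

Now let $p+q=j$ and work modulo $A_j$. Any $y,z\in A_p$ and $w\in A_q$ associate in every order by the first paragraph. Hence if two of $y,z,yz$ commute with $w$, then so does the third. Thus the elements of $A_p$ that commute with $w$ form a subloop, and likewise with $p,q$ exchanged. Since $X_p$ and $X_q$ commute by (b), so do $A_p$ and $A_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brackets}]
Brackets are absorbing. So by (S2) those of weight greater than $k$ vanish on every $k$-supernilpotent expanded loop.

Conversely, assume that they vanish on $\A$. Let $A_j$ be the subloop generated by all values of brackets of weight at least $j$. By Lemma~\ref{lem:gen}, $A=A_1\geq\dots\geq A_{k+1}=1$ is a central series that satisfies~\eqref{eq:gen}. Let $n>k$ and $I:=[n]$. In $\A^{\cP(I)}$ consider the sets
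\[ X_j:=\{a^{[S]}\st S\subseteq I,\ a\in A_{\max(j,|S|)}\} \]
and the subloops $C_j$ they generate. Since every $f\in F^*$ is absorbing,
\[ f\bigl(a_1^{[S_1]},\dots,a_l^{[S_l]}\bigr)=f(a_1,\dots,a_l)^{[S_1\cup\dots\cup S_l]}. \]
Together with~\eqref{eq:gen} for $\A$, this shows that Lemma~\ref{lem:gen} applies to the $X_j$. So $C_1\geq\dots\geq C_{k+1}=1$ is a central series, and $C_1$ is closed under $F$. Since $C_1$ contains the constants, it is closed under all polynomials of $\A$.

Let $p$ be an $n$-ary absorbing polynomial with a value $e=p(b_1,\dots,b_n)$. Then
\[ e^{[I]}=p\bigl(b_1^{[\{1\}]},\dots,b_n^{[\{n\}]}\bigr)\in C_1. \]
Suppose that $e^{[I]}\in C_j$. The abelian group $C_j/C_{j+1}$ is generated by $X_j$, each map $a\mapsto a^{[S]}$ is a homomorphism, and $A_n=1$. Hence
\[ e^{[I]}\equiv\prod_{S\subsetneq I}a_S^{[S]}\pmod{C_{j+1}} \]
for some $a_S\in A_{\max(j,|S|)}$. Evaluating at $T\subsetneq I$ gives $\prod_{S\subseteq T}a_S\in A_{j+1}$. By induction on $|T|$, all $a_T$ lie in $A_{j+1}$. So all $a_T^{[T]}$ lie in $X_{j+1}$, and $e^{[I]}\in C_{j+1}$. It follows that $e^{[I]}\in C_{k+1}$, i.e., $e=1$. By (S2), $\A$ is $k$-supernilpotent.

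Finally let $F=\emptyset$ and $k\geq2$, and assume that the brackets of weight $k+1,\dots,2k-1$ vanish. Up to renaming variables there are only finitely many of them. They include the members of $F^*$ of arity $k+1$. All members of larger arity are iterated deviations of these and vanish as well. Now let $t$ be a bracket of weight at least $2k$ that involves only operations of arity at most $k$. Replacing an innermost operation together with its arguments by a new variable lowers the weight by at least $1$ and at most $k-1$. So $t$ is a substitution instance of a bracket of smaller weight greater than $k$, and it vanishes by induction.
\end{proof}

Mostovoy's commutator-associator filtration of a loop $\A$ is the smallest descending sequence of normal subloops that starts with $A$ and satisfies~\eqref{eq:gen}. By Lemma~\ref{lem:gen} and Theorem~\ref{thm:brackets}, its $(k+1)$-st term is trivial iff $\A$ is $k$-supernilpotent.

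To apply this to Mal'cev algebras we need some facts that are essentially contained in~\cite[Chapters 7, 14]{FM}.

\begin{lem}\label{lem:expand}
Let $\A$ be a nilpotent algebra with Mal'cev term $m$.
\begin{enumerate}
\item $\Tw(\A)$ is a group.
\item For every element $1\in A$, the algebra $(\A,1)$ is term equivalent to an expanded loop with multiplication $xy:=m(x,1,y)$ and some additional constants. Each $n$-ary basic operation of $\A$ contributes one constant and finitely many members of $F$, all of arity at most $n$. The terms involved do not depend on the choice of $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $1_A=\alpha_0\geq\dots\geq\alpha_k=0_A$ be a central series. By~\cite[Proposition 5.7]{FM}, every polynomial $p$ satisfies
\begin{equation}\label{eq:central}
 p(m(\bar x,\bar y,\bar z))\equiv m(p(\bar x),p(\bar y),p(\bar z))\pmod{\alpha_{i+1}}
\end{equation}
whenever $\bar x\equiv\bar y\pmod{\alpha_i}$. Let $g(x)=p(x,\bar b)$, where $p(x,\bar a)=x$ for all $x$. Define
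\[ h_0(x,\bar y):=x,\qquad h_{i+1}(x,\bar y):=m\bigl(x,\ p(h_i(x,\bar y),\bar y),\ h_i(x,\bar y)\bigr). \]
Then $h_i(x,\bar a)=x$ for all $i$. If $w:=h_i(x,\bar b)$ satisfies $g(w)\equiv x\pmod{\alpha_i}$, then by~\eqref{eq:central}
\[ g(h_{i+1}(x,\bar b))=p\bigl(m(x,g(w),w),m(\bar a,\bar a,\bar b)\bigr)\equiv m(x,g(w),g(w))=x \]
modulo $\alpha_{i+1}$. So $x\mapsto h_k(x,\bar b)$ is a right inverse of $g$ in $\Tw(\A)$. A monoid in which all elements have right inverses is a group.

(2) If $p$ is a term, then so is $h_k$. Taking $m(x,y_1,y_2)$ and $m(y_1,y_2,x)$ for $p$ yields terms for the two divisions.

Let $f$ be an $n$-ary basic operation, and list the subsets of $[n]$ as $S_1,\dots,S_N$ in order of nondecreasing size. Let $\bar x|_S$ arise from $\bar x$ by setting the entries outside $S$ to $1$. Put $P_0:=1$ and
\[ f_i:=P_{i-1}(\bar x|_{S_i})\,\backslash\, f(\bar x|_{S_i}),\qquad P_i:=P_{i-1}\cdot f_i. \]
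By induction on $i$, the term $f_i$ is absorbing in the variables indexed by $S_i$, and $P_i(\bar x|_{S_j})=f(\bar x|_{S_j})$ for all $j\leq i$. So $f=P_N$ is a product of the constant $f_1$ and the absorbing operations $f_2,\dots,f_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twin}]
Part (1) follows from (S1) and Lemmas~\ref{lem:expand}(1) and~\ref{lem:lower}.

For (2) let $G:=\Tw(\A)$ be a $c$-nilpotent group. We first show that $\A$ is nilpotent by induction on the class of $G$. For $s,t\in A$, the map $y\mapsto m(y,s,t)$ is in $G$ and sends $s$ to $t$. In particular $|A|=1$ if $G=1$. Since these maps are injective, for every polynomial $p$ and all tuples $\bar u,\bar v$ the element
\[ x\mapsto m(p(x,\bar v),p(x,\bar u),x) \]
of $G$ fixes $a$ iff $p(a,\bar u)=p(a,\bar v)$. For $z$ in the center $Z(G)$, the points $a$ and $z(a)$ have the same stabilizer. Hence
\[ p(a,\bar u)=p(a,\bar v)\iff p(z(a),\bar u)=p(z(a),\bar v), \]
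which means that $(a,z(a))$ is in the center $\zeta$ of $\A$. If $p(x,\bar u)\equiv x\pmod\zeta$ for all $x$, then the element of $G$ displayed above agrees with $x\mapsto p(x,\bar v)$ modulo $\zeta$. So $G$ induces all of $\Tw(\A/\zeta)$, which is therefore a quotient of $G/Z(G)$. By induction $\A/\zeta$ is nilpotent, and so is $\A$.

Supernilpotence and the twin monoid depend only on the polynomials of an algebra. By Lemma~\ref{lem:expand}(2) we may thus assume that $\A$ is an expanded loop in which all members of $F$ have arity at most $r$. Its translations are in $G$. By Lemma~\ref{lem:upper}, the algebra
\[ \B:=(A,\cdot,\backslash,/,1,G) \]
is $2^{c-1}$-supernilpotent.

Call $\varphi\colon A\to A$ a \emph{section} if it arises from an absorbing polynomial of $\A$ of arity at least $2$ by fixing all arguments but one. Then $g\colon x\mapsto\varphi(x)x$ is in $G$, since it turns into the identity map when a fixed argument is changed to $1$. So $\varphi(x)=g(x)/x$ with $g\in G$ and $g(1)=1$. In particular every section is a polynomial of $\B$. Moreover,
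\begin{equation}\label{eq:section}
 \varphi\bigl(\gamma_j(G)(1)\bigr)\subseteq\gamma_{j+1}(G)(1)\quad\text{for all } j\geq1.
\end{equation}
Indeed, if $x=h(1)$ with $h\in\gamma_j(G)$, then $\varphi(x)=R_x^{-1}(ghg^{-1}h^{-1})R_x(1)$.

Let $t$ be a bracket that does not vanish on $\A$. We bound the branching and the depth of its tree.

Let $f\in F^*$ be an operation of arity at least $2$ in $t$. It arises by zero or more deviations from an absorbing operation $f_0$ of some arity $n$ with $2\leq n\leq r$. (If $f$ stems from a unary member of $F$, let $f_0$ be the first deviation of that member.) By~\eqref{eq:dev} the variables of $f$ fall into $n$ blocks such that $f$ is a loop term in expressions $f_0(w_1,\dots,w_n)$, where each $w_i$ is a product of variables from the $i$-th block. If we fix all variables outside one block, then $f_0$ enters only through its sections, and we obtain an absorbing polynomial of $\B$. Since $f$ does not vanish, each block has at most $2^{c-1}$ variables by (S2). So $f$ has arity at most $2^{c-1}r$.

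Next suppose that the path from the root of $t$ to a variable $x$ passes through $d\geq1$ operations of arity at least $2$. Fix all other variables. As a function of $x$, the bracket $t$ is then a composition of $d$ sections, since composing a section with a unary member of $F$ on either side gives a section. By~\eqref{eq:section} all values of $t$ are in $\gamma_{d+1}(G)(1)$. So $d\leq c-1$.

Hence $t$ has weight at most $(2^{c-1}r)^{c-1}$, and Theorem~\ref{thm:brackets} completes the proof.
\end{proof}

\section{An application to equational theories}\label{sec:applications}

We follow Lyndon's strategy~\cite{Ly}: place the given algebra in a finitely based supernilpotent variety whose finitely generated members satisfy a chain condition. For loops such a variety is provided by Theorem~\ref{thm:brackets}. In general there are infinitely many brackets of each weight because of the unary operations, and the condition on $R(\A)$ serves to control these.

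Call a loop \emph{noetherian} if it has no infinite strictly ascending chain of subloops.

\begin{lem}\label{lem:acc}
A loop with a central series $B_1\geq\dots\geq B_{k+1}=1$ whose factors are finitely generated is noetherian.
\end{lem}

\begin{proof}
In an ascending chain of subloops $U$, the images of $U\cap B_j$ in $B_j/B_{j+1}$ eventually become constant for all $j$. Suppose that $U\leq U'$ have the same images. For $u'\in U'\cap B_j$ there is $u\in U\cap B_j$ with $u\backslash u'\in U'\cap B_{j+1}$. So $U'\cap B_j\subseteq U$ by downward induction on $j$, and $U=U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Add a constant symbol $1$, and let $\cV$ be the variety generated by the algebras $(\A,a)$ for all $a\in A$. It suffices to find a finite basis for $\cV$, since replacing $1$ by a new variable turns it into a basis for $\A$. Being finitely based is invariant under term equivalence of varieties of finite type. So by (S1) and Lemma~\ref{lem:expand}(2) we may regard $\cV$ as a variety of expanded loops with finite $F$ and finitely many additional constants.

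Choose $k\geq2$ such that $\A$ is $k$-supernilpotent and all members of $F$ have arity at most $k$. Then all brackets of weight greater than $k$ vanish in $\cV$. By a \emph{word} we mean a possibly empty composition of unary members of $F$. Generating sets of algebras are taken to include the constants. Let $\E$ be the free algebra in $\cV$ on one generator $x$.

\emph{Step 1. The loop reduct of $\E$ is noetherian.}
Let $X$ consist of $x$ and the constants. Let $E_j$ be the subloop generated by the values of brackets of weight at least $j$ at elements of $X$. By Lemma~\ref{lem:gen} these subloops satisfy~\eqref{eq:gen} and form a central series of $E_1=E$.

Every $f\in F^*$ induces a map
\begin{equation}\label{eq:multi}
 E_{j_1}/E_{j_1+1}\times\dots\times E_{j_n}/E_{j_n+1}\to E_j/E_{j+1},\qquad j=j_1+\dots+j_n,
\end{equation}
that is additive in each argument. This follows from~\eqref{eq:dev} and~\eqref{eq:gen} if $f$ is not the commutator. For the commutator it follows as in groups, because modulo $E_{j+1}$ the elements involved associate and their commutators are central.

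In particular, the unary members of $F$ induce endomorphisms of the abelian group $E/E_2$, and the others vanish modulo $E_2$. So $\E/E_2$ is an abelian algebra. When we read $1$ as a variable $z$, every word represents an element of $R(\A)$. By assumption the subgroup of $R(\A)$ generated by all words is generated by finitely many words $u_1,\dots,u_l$. Hence for every word $u$ there is a loop term $w(x)$ in $u_1(x),\dots,u_l(x)$ such that
\[ d(x):=u(x)/w(x)\in E_2. \]
This means that in $\cV$ the term $d(x)$ is equal to a loop term in brackets of weight at least $2$, evaluated at $x$ and the constants. Each of these brackets that involves $x$ has the value $1$ at $x=1$, and by~\eqref{eq:gen} it has a value in $E_{j+1}$ at $x=b\in E_j$. So
\[ d(b)\equiv d(1)=1\pmod{E_{j+1}}\quad\text{for all } b\in E_j. \]
Thus $u$ acts on every factor $E_j/E_{j+1}$ as an integer linear combination of $u_1,\dots,u_l$.

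Consequently $E_1/E_2$ is generated by the sets $u_i(X)$. For $j\geq2$, the group $E_j/E_{j+1}$ is generated by the images under the $u_i$ of the values of the finitely many maps~\eqref{eq:multi} with $n\geq2$. By induction on $j$ all factors are finitely generated, and Lemma~\ref{lem:acc} applies.

\emph{Step 2. $\cV$ is contained in a finitely based variety $\cW$ of $k$-supernilpotent algebras whose finitely generated members have noetherian loop reducts.}
By Step 1, the subloop of $\E$ generated by the elements $t(x,\dots,x)$ for all brackets $t$ is generated by finitely many of them. Choose $s\geq1$ such that no word of length $s+1$ occurs in the corresponding brackets. Call a bracket \emph{short} if no word of length $s+1$ occurs in it. Up to renaming variables there are only finitely many short brackets of each weight. Let $\cW$ be defined by the following finitely many identities of $\cV$:
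\begin{enumerate}
\item the loop axioms and the absorption laws for the members of $F$;
\item $t=1$ for all short brackets $t$ of weight $k+1,\dots,2k-1$;
\item for each word $u$ of length $s+1$, one identity that expresses $u(x)$ as a loop term in terms $t'(x,\dots,x)$ with short brackets $t'$.
\end{enumerate}
As at the end of the proof of Theorem~\ref{thm:brackets}, (2) implies that all members of $F^*$ of arity greater than $k$ and all short brackets of weight greater than $k$ vanish in $\cW$. Here we replace an innermost operation of arity at least $2$, together with its arguments, by a variable; this keeps a bracket short.

Let $\B\in\cW$ be generated by $Y$. Let $X_j$ be the set of values at elements of $Y$ of the short brackets of weight at least $j$, and let $B_j$ be the subloop generated by $X_j$. We check (b) of Lemma~\ref{lem:gen}. If $f\in F^*$ and $t_1,\dots,t_n$ are short, then either $f(t_1,\dots,t_n)$ is short or it has the form $u(t)$, where $u$ is a word of length $s+1$ and $t$ is a short bracket that does not start with a unary operation. In the latter case (3) expresses $u(t)$ as a loop term in terms $t'(t,\dots,t)$. These are instances of short brackets whose weight is at least that of $t$. So (b) holds.

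By Lemma~\ref{lem:gen} we have $B_1=B$, and all brackets of weight greater than $k$ take their values in $B_{k+1}=1$. So $\B$ is $k$-supernilpotent by Theorem~\ref{thm:brackets}. If $Y$ is finite, then so is every $X_j$, and Lemma~\ref{lem:acc} applies.

\emph{Step 3. $\cV$ is finitely based relative to $\cW$.}
By Step 2, every congruence of the free algebra of $\cW$ on $k$ generators is finitely generated. So there is a finite set $\Sigma$ of identities of $\cV$ that implies, within $\cW$, all identities of $\cV$ in at most $k$ variables.

Let $\B\in\cW$ satisfy $\Sigma$. We show by induction on $n$ that $\B$ satisfies every identity $t(x_1,\dots,x_n)=1$ of $\cV$. For $n\leq k$ this holds by the choice of $\Sigma$. For $n>k$, the identities obtained by setting one variable to $1$ hold in $\B$ by induction. So $t$ is absorbing on $\B$, and it vanishes by (S2). Since every identity is equivalent to one of the form $t=1$, we conclude that $\B\in\cV$.
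\end{proof}

For Corollary~\ref{cor:basis} we also need the following analogue of a classical property of nilpotent groups.

\begin{lem}\label{lem:rf}
Every finitely generated supernilpotent loop $\B$ has a finitely generated multiplication group and is residually finite.
\end{lem}

\begin{proof}
Let $\B$ be $k$-supernilpotent. Apply Lemma~\ref{lem:gen} to the values of brackets at a finite generating set. This gives a central series $B=B_1\geq\dots\geq B_{k+1}=1$ with finitely generated factors. Let $Y\subseteq B$ be a finite set that contains representatives of generators of every factor and of their inverses. Going down the series, we can write each element of $B$ as a left associated product of elements of $Y$. Let $Y'$ be the finite set of such products with at most $k$ factors, including the empty product $1$.

Let $G:=\Mlt(\B)$, and let $N_j$ be the kernel of its action on $B/B_j$. For $g\in N_j$ put $\varphi_g(x):=(g(x)/x)B_{j+1}$. Multiplication by a central element commutes with all translations. So $g\mapsto\varphi_g$ is a homomorphism $N_j\to(B_j/B_{j+1})^B$ with kernel $N_{j+1}$.

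If $\varphi_g$ is trivial on $Y'$, then it is trivial on every product $y_1\cdots y_n$ of elements of $Y$. Indeed, for $n>k$ the values $\varphi_g(\prod_{i\in S}y_i)$ with $S\subseteq[n]$ form a cube of the $k$-supernilpotent loop $\B/B_{j+1}$. By induction on $n$ it is trivial for $S\neq[n]$, hence also for $S=[n]$. Thus $N_j/N_{j+1}$ embeds into $(B_j/B_{j+1})^{Y'}$. So the nilpotent group $G$ is finitely generated.

By a theorem of Mal'cev~\cite[5.4.16]{Ro}, every subgroup of such a group is an intersection of subgroups of finite index. Apply this to the stabilizer of $1$. For each $b\neq1$ we obtain a normal subgroup $N$ of finite index in $G$ with $b\notin N(1)$. The orbits of $N$ are the classes of a congruence of finite index on $\B$ that separates $b$ from $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
The loop is finitely based by Theorems~\ref{thm:loop} and~\ref{thm:basis}. All members of its variety are supernilpotent by Theorem~\ref{thm:brackets}. By Lemma~\ref{lem:rf} and (S3), this variety is generated by finite loops of prime power order. To decide whether an identity holds, search simultaneously for a derivation from the finite basis and for a finite model of the basis in which it fails.
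\end{proof}

\section{Limits of the results}\label{sec:examples}

We first show that the bound in Theorem~\ref{thm:loop} is sharp. The power of $2$ has the same origin as in the classical comparison of a nonassociative algebra with its multiplication algebra: a binary tree of depth $c-1$ can have $2^{c-1}$ leaves.

\begin{exa}\label{exa:sharp}
Let $p$ be a prime and $c\geq1$. Let $N$ be the nonassociative algebra over $\Z_p$ with basis $e_{i,j}$ for $i\in[c]$, $j\in\Z_3$, where
\[ e_{i,j}\,e_{i,j+1}=e_{i+1,j+2}\quad\text{for } i<c \]
and all other products of basis elements are $0$. Let $N_i$ be spanned by the $e_{l,j}$ with $l\geq i$. Adjoin an identity $1$ to $N$. Left and right multiplications by elements of $A:=1+N$ are linear maps that act trivially on the $c+1$ factors of
\[ \Z_p1\oplus N>N_1>\dots>N_c>0. \]
Hence $A$ is a loop of order $p^{3c}$ with a $c$-nilpotent multiplication group.

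For $x,y\in N_i$, the loop commutator $[1+x,1+y]=1+z$ is determined by $((1+y)(1+x))z=xy-yx$. So $z\equiv xy-yx\pmod{N_{i+2}}$. Let $t_1$ be a variable, and let $t_{i+1}$ be the commutator of two copies of $t_i$ in disjoint variables. By induction every $1+e_{i,j}$ is congruent modulo $N_{i+1}$ to a value of $t_i$. Thus the bracket $t_c$ of weight $2^{c-1}$ does not vanish, and the loop is not $k$-supernilpotent for any $k<2^{c-1}$.
\end{exa}

\begin{exa}
Theorem~\ref{thm:twin}(2) fails without a bound on the arities. Let $V$ be an infinite vector space over $\Z_2$. For each $n\geq2$ choose a nonzero alternating $n$-linear form $\omega_n$ on $V$. Expand the group $V\times\Z_2$ by the operations
\[ \bigl((x_1,s_1),\dots,(x_n,s_n)\bigr)\mapsto\bigl(0,\omega_n(x_1,\dots,x_n)\bigr). \]
By (S2) this algebra is not supernilpotent. Since the $\omega_n$ are alternating, all elements of its twin monoid have the form $(x,s)\mapsto(x+a,s+\lambda(x)+b)$ with $\lambda$ linear. These maps form a $2$-nilpotent group of exponent $4$. So the twin monoid is a $2$-nilpotent group as well.
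\end{exa}

In prime characteristic, the condition on the ring in Theorem~\ref{thm:basis} cannot be weakened at all.

\begin{exa}
Let $R$ be an infinite, finitely generated ring of prime characteristic $p$. Consider $R$-modules, with one unary operation for each generator of $R$, that carry a biadditive product $\circ$ with
\begin{equation}\label{eq:ring}
 (r(x\circ y))\circ z=0=z\circ(r(x\circ y))
\end{equation}
for all $r\in R$. Let $\A$ be the free algebra of countable rank in this variety. It has finite type and is $2$-supernilpotent by Theorem~\ref{thm:brackets}. The abelian members of the variety are the $R$-modules with zero product, so $R(\A)\cong R$.

Let $R_0\subseteq R$ be finite. Choose $\Z_p$-linear forms $\lambda,\mu$ on $R$ with $\lambda(1)=1$, $\mu\neq0$ and $\mu(R_0)=0$. On $R^3$ define
\[ (a_1,a_2,a_3)\circ(b_1,b_2,b_3):=\bigl(0,\ \lambda(a_1)\lambda(b_1),\ \mu(a_2)\lambda(b_1)\bigr). \]
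This algebra satisfies~\eqref{eq:ring} exactly for those $r$ with $\mu(r)=0$, hence for all $r\in R_0$ but not for all $r\in R$. By compactness $\A$ is not finitely based.
\end{exa}

Kompatscher and Mayr~\cite{KM} showed that on a finite nilpotent loop some binary term always defines a supernilpotent loop. They asked whether this remains true for infinite loops. It fails already in class $2$.

\begin{thm}\label{thm:reduct}
Let $V$ be a vector space of dimension $d\geq4$ over $\Z_2$ with independent vectors $e,f$. Let $\theta\colon V^2\to\Z_2$ be the characteristic function of $\{(e,f)\}$, and let $\A$ be the $2$-nilpotent loop on $V\times\Z_2$ with
\[ (x,s)(y,s'):=(x+y,\ s+s'+\theta(x,y)). \]
If $*$ is a term operation of $\A$ such that $(A,*)$ is a $k$-supernilpotent loop, then $k\geq d-2$. In particular, for infinite $d$ the loop $\A$ has no supernilpotent loop reduct.
\end{thm}

\begin{proof}
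Let $t$ be a binary term in which the two variables occur $a$ and $b$ times. We claim that there are $M_1,\dots,M_N\in\mathrm{GL}_2(\Z_2)$ with $N\equiv ab\pmod2$ and
\[ t\bigl((x,s),(y,s')\bigr)=\bigl(ax+by,\ as+bs'+\Theta(x,y)\bigr),\qquad\Theta(x,y):=\sum_{i=1}^N\theta\bigl((x,y)M_i\bigr). \]
This is clear for the variables and for $1$. Let $t$ be a product or quotient of terms with occurrence numbers $(a_1,b_1)$ and $(a_2,b_2)$. Its last operation contributes one summand $\theta((x,y)M)$ with $\det M=a_1b_2+a_2b_1$. If $M$ is singular, this summand is $0$ because $e,f$ are independent. The claim now follows from $ab=a_1b_1+a_2b_2+(a_1b_2+a_2b_1)$.

If $t$ defines a loop operation $*$, then $a$ and $b$ are odd, and so is $N$. The translations of $(A,*)$ have order dividing $4$, so its right division $/_*$ is a term in $*$. The function $\Theta$ is supported on the six ordered bases of $W:=\langle e,f\rangle$, and its values add up to $N\equiv1$. Hence $\Theta(x_0,y_0)\neq\Theta(y_0,x_0)$ for some basis $x_0,y_0$ of $W$. Thus $c:=(y_0,0)$ commutes in $(A,*)$ with all $(x,s)$ for $x\notin W$, but with no element $(x_0,s)$.

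Suppose that $d\geq k+3$, and choose $v_1,\dots,v_{k+1}\in V$ that are independent modulo $W$. Let
\[ q:=(\cdots((x_0,0)*z_1)*\cdots)*z_{k+1}. \]
Evaluate the polynomial $(q*c)/_*(c*q)$ of $(A,*)$ at $z_i\in\{(0,0),(v_i,0)\}$. The result is the identity of $(A,*)$ at every vertex of this cube except the one where all $z_i$ are $(0,0)$. So $(A,*)$ is not $k$-supernilpotent.
\end{proof}

For finite $d$ the loops in Theorem~\ref{thm:reduct} are supernilpotent by (S3). So the class of supernilpotence of a supernilpotent loop is not bounded in terms of its nilpotence class. This answers the remaining part (1) of~\cite[Problem 2]{SS}.

\end{document}
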